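# Dispersive decay for the linearized Ginzburg–Landau vortex without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Palacios and Pusateri proved pointwise decay for the relativistic Ginzburg–Landau flow linearized at a vortex, for co-rotational perturbations. We remove the symmetry assumption for the degree-one vortex. For localized data, the continuous-spectrum part of the solution decays at the co-rotational rates if and only if the data are orthogonal to the two translation resonances. Otherwise we determine its leading term, a translation of size $t/\log t$ or $1/\log t$. No spectral hypothesis is assumed.

## 1. Introduction

Let $\Phi=U(r)e^{i\theta}$ be the degree-one vortex of $\phi_{tt}-\Delta\phi=(1-|\phi|^2)\phi$ on $\mathbb R^2$. The linearized equation is
$$\psi_{tt}+L\psi=0,\qquad L\psi=-\Delta\psi-(1-U^2)\psi+2\operatorname{Re}(\bar\Phi\psi)\Phi .$$
Write $\psi=e^{i\theta}(\alpha+i\beta)$. On pairs $(\alpha,\beta)=(a\cos m\theta,b\sin m\theta)$ or $(a\sin m\theta,-b\cos m\theta)$, with $m\ge0$, the operator $L$ acts on $(a,b)\in L^2(r\,dr)^2$ by
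$$L_m=-\partial_r^2-\frac1r\partial_r+\frac{m^2+1}{r^2}+\begin{pmatrix}3U^2-1&2m/r^2\\ 2m/r^2&U^2-1\end{pmatrix}.$$

### Known results

The operator $L$ is nonnegative [Mi, WX]. The bounded solutions of $L\psi=0$ are spanned by $i\Phi,\partial_1\Phi,\partial_2\Phi$ [PR, DFK], and no nonzero one is in $L^2$.

Palacios and Pusateri [PP, Theorems 1.1 and 1.2] treat the co-rotational mode $m=0$, where the system is diagonal. After projecting away infinitely many eigenfunctions, they obtain the rate $t^{-1}$ for $\alpha$ and $t^{-1/2}$ for $\beta$, with a gain off the light cone (see Remark 8).

The later works on the linearized Gross–Pitaevskii flow [CGP, LSS] and on asymptotic stability of the self-dual magnetic vortex [LPPSS] also concern equivariant perturbations. I know of no earlier dispersive estimate for any $L_m$ with $m\ge1$. In these modes a massive and a massless channel are coupled by a critical inverse-square term, and the massive threshold $2$ is embedded in the continuous spectrum.

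### New results

Let $P_c$ be the projection onto the continuous subspace of $L$, and let $\Omega=\partial_\theta-i$. Put
$$\|(f,g)\|_\sigma=\sum_{j\le N}\Big(\|\langle x\rangle^\sigma\Omega^jf\|_{W^{4,1}}+\|\langle x\rangle^\sigma\Omega^jg\|_{W^{2,1}}\Big),\qquad \Pi f=\operatorname{Re}\int \bar f\,\nabla\Phi\,dx\in\mathbb R^2 .$$

**Theorem 1.** There are absolute constants $N,C$ such that the solution $\psi$ with data $(P_cf,P_cg)$ has the following properties for $t\ge2$.

(a) If $\|(f,g)\|_1<\infty$ and $\Pi f=\Pi g=0$, then
$$|\alpha(t,x)|\le \frac{C\|(f,g)\|_1}{t},\qquad |\beta(t,x)|\le \frac{C\|(f,g)\|_1}{t^{1/2}\langle t-|x|\rangle^{1/2}} .$$

(b) If $\|(f,g)\|_1<\infty$, then in $L^\infty(\mathbb R^2)$, as $t\to\infty$,
$$\psi(t)=\frac{t}{\pi\log t}\big(\Pi g\cdot\nabla\Phi+o(1)\big).$$
If in addition $\Pi g=0$, then
$$\psi(t)=\frac{1}{\pi\log t}\big(\Pi f\cdot\nabla\Phi+o(1)\big).$$
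In particular, the orthogonality conditions in (a) are necessary.

(c) If the data have no $m=1$ component, then (a) holds with $\|(f,g)\|_{1/2}$, and $\|\psi(t)\|_\infty\le Ct^{-1/2}\|(f,g)\|_0$.

The next theorem extends the unweighted $L^1\to L^\infty$ bounds of [PP] to all modes.

**Theorem 2.** Let $\vartheta>1/2$ and $|(\lambda\partial_\lambda)^n\mathfrak b(\lambda)|\le\lambda^{-1/2}\langle\lambda\rangle^{-\vartheta}$ for $n\le2$. If $m=1$, assume that $\mathfrak b$ vanishes on some interval $(0,\lambda_1)$. For $t\ge1$, the kernel of $e^{\pm it\sqrt{L_m}}\,\mathfrak b(L_m)P_c$ with respect to $s\,ds$ satisfies
$$|K_{ij}(t,r,s)|\le C_{\vartheta,\lambda_1}\langle m\rangle^{C}\,t^{-1/2}\sum_{\pm,\pm}\big\langle t\pm(i-1)r\pm(j-1)s\big\rangle^{-1/2},\qquad i,j\in\{1,2\}.$$

**Theorem 3.** $L$ has no singular continuous spectrum. For $m\ge2$, $L_m$ has no eigenvalues. $L_1$ has at most finitely many, all in $(0,2)$.

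The massive diagonal entry of $L_1$ behaves like $-\Delta+2-r^{-2}$, so by itself it has infinitely many eigenvalues. Ruling out their persistence requires one finite computation, which is displayed in Section 3. I do not decide whether $L_1$ has any eigenvalue, and the regularity of the data is not optimized.

## 2. The profile

A dot denotes $r\partial_r$. Set $z=r^2$, $y=r^2(1-U^2)$ and $h=r^3UU'$. We use the following standard facts [HH, PP]:

- $U'>0$, and $U/r$ is a smooth positive function of $z$;
- $y=1+O(\langle r\rangle^{-2})$ and $U'=O(r^{-3})$;
- all $(r\partial_r)^jy$ are bounded.

The next lemma sharpens the barriers $z/(z+4)<U^2<z/(z+1)$ of [DLMWY] by the same comparison method.

**Lemma 4.** We have
$$\frac{z(z+6)}{z^2+7z+19}\le U^2\le\frac{z(z+11)}{z^2+11z+32}.\tag{1}$$
Moreover, $y\le\frac53$ and $h\le5$ everywhere, and $1\le y\le\frac32+\frac2{3z}$ for $r\ge2$.

*Proof.* Let $\mathcal S(V)=\Delta V-V/r^2+(1-V^2)V$. For $\varrho=V/U$,
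$$U^{-2}\operatorname{div}(U^2\nabla\varrho)=U^2\varrho(\varrho^2-1)+\mathcal S(V)/U .$$
Suppose $\varrho$ is smooth, positive and tends to $1$ at infinity. By the maximum principle, $\mathcal S(V)\ge0$ gives $V\le U$, and $\mathcal S(V)\le0$ gives $V\ge U$.

For $V=rG(z)^{-1/2}$ we have $\mathcal S(V)=rG^{-5/2}\mathcal N$, where
$$\mathcal N=3zG'^2-2zGG''-4GG'+G^2-zG .$$
The choices $G=z+1+\frac{13}{z+6}$ and $G=z+\frac{32}{z+11}$ give, respectively,
$$(z+6)^4\mathcal N=(10z^4-167z^2)+(58z^3-681z)+2508,$$
$$-(z+11)^4\mathcal N=z(z^2-5)^2+(12z^4-276z^2+632z)+1408 .$$
In the first line the brackets exceed $-700$ and $-900$. In the second line the last bracket is nonnegative by AM–GM. This proves (1).

The upper bounds on $y$ now reduce to $2z^2-22z+95>0$ and $z(3z^2-47z+199)+76>0$. On $r\ge2$, the function $V=(1-r^{-2})^{1/2}$ has $\mathcal S(V)=\Delta V<0$, and $U(2)<V(2)$ by (1). Hence $y\ge1$ there.

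The profile equation gives $r^2U'^2=\int_r^\infty(y-1)(U^2)'\le\frac{10}{9r^2}$. Thus $r^3U'<5$ for $r\le4$. On $r\ge4$ the operator $\mathcal L=-\Delta+r^{-2}+3U^2-1$ has positive potential, and
$$\mathcal L(rU')=2(1-U^2)U\le\tfrac{10}{3}r^{-2}<\tfrac{15}2r^{-2}\le\mathcal L(5r^{-2}).$$
So $r^3U'\le5$ there too. ∎

## 3. Bounded solutions radiate

**Proposition 5.** Let $m\ge2$ and $0<\lambda\le2$, or let $m=1$ and $\lambda=2$. Suppose $(a,b)$ is a bounded solution of $L_m(a,b)=\lambda(a,b)$, and $v=\sqrt r\,b$ satisfies $v,v'\to0$ at infinity. Then $a=b=0$.

We may take $a,b$ real. The equations are
$$\ddot a=Aa+2mb,\qquad \ddot b=-Bb+2ma,$$
$$A=m^2+1+(2-\lambda)r^2-3y,\qquad B=\lambda r^2+y-m^2-1 .$$

### Proof for $m\ge2$

We propagate signs inward from infinity, in the spirit of [CGP]. Lemma 4 gives $A\ge0$ and $\dot B=2(B+m^2+1-h)\ge2B$. Hence $\{B\ge0\}=[r_*,\infty)$ for some $r_*$. Also $A\ge1$ for large $r$.

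Let $a^*(r)=\sup_{s\ge r}|a(s)|$. Duhamel's formula for $v$ from infinity and Gronwall's inequality give $r|b|+|\dot b|\le Ca^*$ for $r\ge1$. If the solution is nonzero, then $a^*>0$. Since $a$ is bounded and $\ddot a=Aa+o(1)$, we have $a\to0$.

For large $r$ we have $2m|b|\le a^*/2$, so $a\ddot a>0$ wherever $|a|=a^*$. The supremum defining $a^*(r)$ therefore cannot be attained at an interior point. After a change of sign, $a=a^*$ and $\dot a<0$ near infinity.

Let $(r_0,\infty)$ be the maximal interval on which $\dot a<0$. For $r>\max(r_0,r_*)$,
$$r\partial_r\Big(\frac{\dot b^2+Bb^2}{a}-4mb\Big)=\frac{\dot Bb^2}{a}-\frac{\dot a}{a^2}(\dot b^2+Bb^2)\ge0 .$$
The differentiated quantity tends to $0$ at infinity. Hence $\dot b^2\le4mab$ on this range, and in particular $b\ge0$.

If $r_0<r_*$, put $\tau=\log(r/r_*)$ and $b_0=b(r_*)+\dot b(r_*)\tau+ma(r_*)\tau^2$. The preceding inequality says that $b_0\ge0$. On $(r_0,r_*)$ the difference $w=b-b_0$ satisfies $\ddot w\ge|B|w$, with zero Cauchy data at $r_*$. So $b\ge b_0\ge0$ there as well.

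Thus $\ddot a\ge0$ on $(r_0,\infty)$. This forces $r_0=0$ and $a\to\infty$ as $r\to0$, a contradiction. ∎

### Proof for $m=1$, $\lambda=2$

Here $a$ oscillates infinitely often. We derive incompatible conditions at $r=2$ from the exterior and the interior.

**Step 1: the exterior.** Put
$$\mu=2/r^2,\quad \tilde b=b-a/r^2,\quad X_1=r^2(\dot{\tilde b}+\tilde b/2),\quad X_2=r^3\tilde b,\quad S=4\dot a-(4-2y+\mu)a .$$
With $\epsilon=(\frac74-y-\mu)/r$, the equations become
$$\ddot a=-(3y-2-\mu)a+2r^{-3}X_2,$$
$$\dot X_1=\tfrac52X_1-2rX_2+\epsilon X_2+S,\qquad \dot X_2=\tfrac52X_2+rX_1 .$$
For $r\ge2$, Lemma 4 gives $|\epsilon|\le\frac14$.

The functions $a$ and $\ddot a$ are bounded, hence so are $\dot a$ and $S$. By hypothesis, $r^{-5/2}(X_1^2+2X_2^2)^{1/2}\to0$. Gronwall's inequality for this quantity, from infinity, shows that $X_1,X_2$ are bounded.

Define the positive quadratic form $P$ and the function $E$ by
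$$P(a,\dot a)=2.7a^2-2.9a\dot a+1.9\dot a^2,\qquad E=r^{-3}(X_1^2+2X_2^2-P).$$
With $P_1=1.9\dot a-1.45a$, we have $\dot P=P_2+4r^{-3}P_1X_2$, where
$$P_2=5.4a\dot a-2.9\dot a^2-2(3y-2-\mu)aP_1 .$$
Therefore, for $r\ge2$,
$$\begin{aligned}r^3\dot E&=2X_1^2+4X_2^2+2X_1S+2\epsilon X_1X_2-4r^{-3}P_1X_2+3P-P_2\\&\ge 3P-P_2-0.51S^2-P_1^2/32=:Q .\end{aligned}$$
Here we used $\frac12|wX_2|\le2X_2^2+w^2/32$ for $w=X_1$ and $w=P_1$.

For fixed $(a,\dot a)$, $Q$ is concave in $(y,\mu)$. By Lemma 4, $(y,\mu)$ lies in the quadrilateral $0\le\mu\le\frac12$, $1\le y\le\frac32+\frac\mu3$. Write $Q=Q_{11}a^2+2Q_{12}a\dot a+Q_{22}\dot a^2$. To three decimals, $Q_{22}=0.327$, and the values at the vertices are:

| $(y,\mu)$ | $(1,0)$ | $(1,\frac12)$ | $(\frac32,0)$ | $(\frac53,\frac12)$ |
|---|---|---|---|---|
| $Q_{11}$ | 3.094 | 3.397 | 0.274 | 0.090 |
| $Q_{12}$ | −0.984 | −0.914 | −0.174 | 0.166 |

All four forms are positive definite. So $E$ is nondecreasing, and it tends to $0$. At $r=2$ this gives
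$$X_1^2+2X_2^2\le P(a,\dot a),\qquad X_1=4\dot b-\dot a+\tfrac32a+2b,\qquad X_2=8b-2a .\tag{2}$$

**Step 2: the interior.** Let $x=r^2/4\in[0,1]$. By (1), $q_-\le U^2\le q_+$, where
$$q_-=1.07x-0.45x^2,\qquad q_+=1.4x-1.2x^2+0.48x^3 .$$
Indeed, after clearing denominators, these inequalities follow from
$$(x-\tfrac34)^2(7.2x+6.28)+0.1375-0.04x>0,$$
$$(1.8x+1.92x^4)+(0.2+0.48x^3)\ge3.4x^2+0.6x^2\ge3.76x^2 .$$

Replace $U^2$ in $L_1$ by any $q$ between $q_-$ and $q_+$, so that $0\le q\le0.68$. For $p=a+b$ and $n=a-b$, the equations at $\lambda=2$ are
$$\ddot n=r^2\big((2q-3)n+qp\big),\qquad \ddot p-4p=r^2\big((2q-3)p+qn\big).$$
Let $j_{\nu,k}$ denote the Bessel zeros. By min–max, the first Dirichlet eigenvalue on $r<2$ is at most $j_{0,1}^2/4+0.36<2$. The second is at least $\min(j_{0,2},j_{2,1})^2/4-1>2$.

Hence bounded solutions satisfy $(\dot a,\dot b)=M(q)(a,b)$ at $r=2$, for a symmetric matrix $M(q)$. By Green's identity, the variation of its quadratic form is $\int_0^2\delta q\,(3a^2+b^2)r\,dr$. Consequently
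$$M(q_-)\le M(U^2)\le M(q_+).$$

For $q=q_\pm$, the bounded solutions are power series in $x$ satisfying
$$j^2n_j=[(2q-3)n+qp]_{j-1},\qquad (j^2-1)p_j=[(2q-3)p+qn]_{j-1},$$
where subscripts denote Taylor coefficients. Solution I starts with $(n,p)=(1-3x,0)$, and its coefficients have sign $(-1)^j$. Solution II starts with $(0,x)$, and its coefficients have sign $(-1)^{j+1}$. The absolute values are listed in units of $10^{-6}$, with error at most one unit.

| $j$ | $n^{\rm I}_+$ | $p^{\rm I}_+$ | $n^{\rm II}_+$ | $p^{\rm II}_+$ | $n^{\rm I}_-$ | $p^{\rm I}_-$ | $n^{\rm II}_-$ | $p^{\rm II}_-$ |
|---|---|---|---|---|---|---|---|---|
|2|2950000|466667|0|1000000|2785000|356667|0|1000000|
|3|2183333|850000|155556|725000|1741667|591250|118889|642500|
|4|1476458|804444|191667|491667|891658|457798|117292|331167|
|5|890108|581250|148222|295116|388071|253188|69751|141486|
|6|479073|359635|94250|154772|149882|114549|33631|54012|
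|7|239921|198312|54250|76642|52235|44041|13391|18547|
|8|112530|98678|27706|35641|16613|14923|4631|5809|
|9|49406|45131|12817|15456|4879|4568|1444|1690|
|10|20478|19276|5529|6342|1330|1278|409|456|
|11|8074|7756|2250|2489|339|331|107|115|
|12|3032|2953|862|930|81|80|26|27|
|13|1088|1070|313|332|18|18|6|6|
|14|375|371|109|114|4|4|1|1|
|15|124|124|36|38|1|1|0|0|
|16|40|40|12|12|0|0|0|0|
|17|12|12|4|4|0|0|0|0|
|18|4|4|1|1|0|0|0|0|

For $s_j=\max(|n_j|,|p_j|)$, the recursion gives
$$(j^2-1)s_j\le3s_{j-1}+4.2s_{j-2}+3.6s_{j-3}+1.44s_{j-4}.$$
By induction, $s_j\le5\cdot10^{-6}\cdot3^{18-j}$ for $j\ge15$. Summing at $x=1$ gives the following values within $3\cdot10^{-5}$, and derivatives within $4.5\cdot10^{-4}$.

| | $n$ | $p$ | $\dot n$ | $\dot p$ |
|---|---|---|---|---|
| $q_+$, I | −0.33008 | 0.06841 | −0.80405 | −0.03891 |
| $q_+$, II | 0.05331 | 0.42560 | 0.22224 | 0.20339 |
| $q_-$, I | −0.34264 | 0.05190 | −0.79147 | −0.05596 |
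| $q_-$, II | 0.04760 | 0.41287 | 0.20198 | 0.16240 |

Both matrices of values have inverses of norm less than $3.1$. In the variables $(a,b)$, with errors of norm less than $0.004$, we obtain
$$M(q_+)\approx\begin{pmatrix}1.6771&-1.0142\\-1.0142&1.2541\end{pmatrix},\qquad M(q_-)\approx\begin{pmatrix}1.5747&-0.9875\\-0.9875&1.1365\end{pmatrix}.$$
It follows that $-D\le M(U^2)-M_0\le D$, where
$$M_0=\begin{pmatrix}1.625&-1\\-1&1.195\end{pmatrix},\qquad D=\begin{pmatrix}0.06&-0.013\\-0.013&0.065\end{pmatrix}.$$

**Step 3: comparison.** At $r=2$, let $\varrho^2=0.06a^2-0.026ab+0.065b^2$. Step 2 gives
$$X_1=7.78b-4.125a+e_1,\qquad \dot a=1.625a-b+e_2,$$
with $e_1^2\le1.204\varrho^2$ and $e_2^2\le0.06\varrho^2$. By Young's inequality,
$$\begin{aligned}X_1^2+2X_2^2-P&\ge\tfrac56(7.78b-4.125a)^2+2(8b-2a)^2-1.05\,P(a,1.625a-b)-8.5\varrho^2\\&\ge18.51a^2-113.83|ab|+175.89b^2 .\end{aligned}$$
This form is positive definite, since $113.83^2<13000<4\cdot18.51\cdot175.89$. So (2) forces $a(2)=b(2)=0$. By Step 2 the derivatives vanish too. ∎

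## 4. Generalized eigenfunctions

From now on, $A\lesssim B$ means $A\le C\langle m\rangle^CB$, with $C$ independent of $m$. Let $m\ge1$.

For $Y=(u,v)=\sqrt r\,(a,b)$, the operator $L_m$ becomes $H=-\partial_r^2+V$, where
$$V=\operatorname{diag}(2,0)+W,\qquad W=\frac1{r^2}\begin{pmatrix}m^2+\frac34-3y&2m\\2m&m^2+\frac34-y\end{pmatrix}.$$

Call $Y$ *regular* if $Y=O(r^{1/2})$ at $0$. In the variables $u\pm v$, the operator $H-\lambda$ is a pair of Bessel operators of orders $m\pm1$, plus a bounded matrix. Standard ODE theory at a regular singular point gives the following.

- Regular homogeneous solutions form a two-dimensional space, with a real basis smooth in $\lambda$ and vanishing Wronskians.
- If $Y$ is regular and $|(H-\lambda)Y|\le\varepsilon r^{1/2}$, then
$$|Y|+r|Y'|\le Cr^{\kappa}\big(\varepsilon+|Y(1)|+|Y'(1)|\big),\qquad r\le1.\tag{3}$$

One may take $\kappa=\frac12$ for $m=1$, $\kappa=\frac32$ for $m\ge2$, and $\kappa=\frac52$ for $m\ge5$. The constant in (3) depends only on $m$ and the bound for the matrix. For $m\ge5$ we use (3) only qualitatively.

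### Frequency blocks

Put $k_2=\sqrt\lambda$ and $k_1=\sqrt{\lambda-2}$, with $\operatorname{Im}k_1\ge0$. Channel $l$ is *open* if $k_l>0$.

Cover $(0,2)\cup(2,\infty)$ by overlapping compact intervals, called blocks, with boundedly many for each dyadic number $\delta$:

- *low* blocks: $\lambda\le\frac32$ and $k_2\approx\delta\le1$;
- *threshold* blocks: $1\le\lambda\le4$ and $|k_1|\approx\delta\le1$;
- *high* blocks: $\lambda\ge3$ and $k_1\approx\delta\ge1$.

On a block, set $\mathcal D=\delta^2\partial_\lambda$ and $R=\Lambda\langle m\rangle^2/\delta$, where $\Lambda$ is a large absolute constant. Let $\delta_l=k_l$ if channel $l$ is open, and $\delta_l=\delta$ otherwise. Define
$$Z_l^\pm=\tfrac12\delta_l^{1/2}\Big(Y_l\pm\frac{Y_l'}{ik_l}\Big),\quad Z=(Z_1^+,Z_2^+,Z_1^-,Z_2^-),\quad \Xi=\operatorname{diag}(k_1,k_2,-k_1,-k_2).$$

**Lemma 6.** On $r\ge R/2$, the solutions of $(H-\lambda)Y=0$ are given by
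$$Z=(I+G(r,\lambda))\,e^{i\Xi(r-R)}\binom cd,\qquad c,d\in\mathbb C^2,$$
where $|(r\partial_r)^j\mathcal D^nG|\le R/(100r)$ for $j+n\le3$. The entries linking different channels also satisfy $|\mathcal D^nG_{pq}|\lesssim\langle r\rangle^{-1}$ for $n\le2$.

*Proof.* This is Levinson's construction. We have $Z'=i\Xi Z+BZ$, with $|(r\partial_r)^j\mathcal D^nB|\le Cm^2/(\delta r^2)$. Multiply $B$ by a cutoff that vanishes for $r\le R/4$ and equals $1$ for $r\ge R/2$.

We must solve $G_{pq}'=i\mu G_{pq}+f$, where $\mu=\Xi_p-\Xi_q$ and $f=(B+BG)_{pq}$. Use
$$G_{pq}(r)=\begin{cases}-\int_0^\infty e^{-i\mu\sigma}f(r+\sigma)\,d\sigma,&\operatorname{Im}\mu\le0,\\[2pt] \int_0^\infty e^{i\mu\sigma}f(r-\sigma)\,d\sigma,&\operatorname{Im}\mu>0 .\end{cases}$$
In the second case $R\operatorname{Im}\mu\ge1$. Both formulas commute with $\partial_r$.

For $\mu\ne0$, $\mathcal D$ acts on the exponential as $(\mathcal D\mu/\mu)\,\sigma\partial_\sigma$, which we integrate by parts. The coefficient is bounded together with its $\mathcal D$-derivatives, since $\partial_\lambda\log(k_2\pm k_1)=\pm(2k_1k_2)^{-1}$. So the formulas map symbols of size $r^{-2}$ to symbols of size $r^{-1}$, uniformly. The equation for $G$ is then a contraction with constant $C/\Lambda$.

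In high blocks the last assertion follows from the first. In the other blocks $|\mu|$ is bounded below for different channels. There $G_{pq}=(G_{pq}'-f)/(i\mu)$ gives $|\mathcal D^nG_{pq}|\lesssim\delta^{-1}r^{-2}\lesssim r^{-1}$. ∎

We call $c$ the outgoing and $d$ the incoming amplitudes. For $\lambda<2$, $c_1$ multiplies the decaying solution and $d_1$ the growing one.

### The uniform estimate

**Proposition 7.** There is $\lambda_0>0$ with the following property. Let $\lambda$ lie in a block, and assume $\lambda>2-\lambda_0$ if $m=1$. Suppose $Y$ is regular and
$$(H-\lambda)Y=F,\qquad |F|\le\varepsilon\delta^2r^{1/2}\mathbf 1_{r\le R},\qquad |d|\le\varepsilon .$$
Then $|c|\lesssim\varepsilon$ and $|Y_i|\lesssim\varepsilon r^{1/2}\langle\delta_ir\rangle^{-1/2}$.

*Proof.* **Step 1: reductions.** Take the solution with $c=0$ and incoming amplitudes $(d_1,0)$. Multiply it by a cutoff rising from $0$ to $1$ on $[R/2,3R/4]$, and subtract the result from $Y$. The commutator is $\lesssim\varepsilon\delta^{3/2}$; in low blocks this uses $|k_1|e^{-|k_1|R/4}\le C/R$. So we may assume $d_1=0$. In low blocks we arrange $d_2=0$ in the same way.

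Let $\|Y\|=\sup_r r^{-1/2}|Y|$ and $\eta^2=\varepsilon(\varepsilon+\|Y\|)$. The flux identity
$$\sum_{l\text{ open}}(|c_l|^2-|d_l|^2)=-\operatorname{Im}\int F\cdot\bar Y\tag{4}$$
gives $|c_l|\lesssim\eta$ in open channels. If channel 1 is closed, Lemma 6 gives $|c_1|\lesssim\delta^{1/2}|u(R)|+\eta$. Hence
$$|c|+\|Y\|\lesssim\eta+\sup_{r\le R}r^{-1/2}|Y|.\tag{5}$$
In threshold blocks, Duhamel's formula for $v''+\lambda v$ from infinity gives
$$|v|+|v'|\lesssim\eta+r^{-1/2}\|Y\|,\qquad r\ge1.\tag{6}$$
It therefore suffices to prove $\|Y\|\lesssim\varepsilon$.

For $\nu\ge1$, the outgoing Green function of $-\partial_r^2+(\nu^2-\frac14)r^{-2}$ is bounded by $2\sqrt{rs}$ at every real energy. Indeed, by Weber's formula the Schrödinger kernel has modulus $\frac{\sqrt{rs}}{2t}|J_\nu(\frac{rs}{2t})|$. Integrate in $t$ and use $|J_\nu(x)|\le\min(x,x^{-1/3})$ [La].

Apply this with $\nu^2=m^2-2$ in channel 1 and $\nu=m$ in channel 2. If $m\ge2$ and $d_i=0$, we obtain
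$$\|Y_i\|\lesssim\varepsilon+\int_0^\infty s^{-3/2}\big(|Y_{3-i}|+\langle s\rangle^{-2}|Y_i|\big)\,ds.\tag{7}$$

**Step 2: $m\ge5$.** Lemma 4 gives $V\ge0$ and
$$-V'\ge2r^{-3}(m^2+\tfrac34-2m-3h)\ge r^{-3}.$$
Kato's functional $E=|Y'|^2+\langle(\lambda-V)Y,Y\rangle$ satisfies
$$E(0)=0,\qquad E(\infty)\lesssim k_2\eta^2,\qquad E'=-\langle V'Y,Y\rangle-2\operatorname{Re}\langle F,Y'\rangle .$$
Testing the equation against $Y$ times a squared cutoff gives, for every $\rho>0$,
$$\|Y'\|_{L^2(0,\rho)}^2\lesssim(\lambda+\rho^{-2})\|Y\|^2_{L^2(0,2\rho)}+\eta^2.\tag{8}$$
With $\rho=R$, this yields $\int|F||Y'|\lesssim k_2\eta^2$. Integrating $E'$ then gives
$$\int_0^\infty r^{-3}|Y|^2\,dr\lesssim k_2\eta^2.\tag{9}$$

In low and high blocks, (8) and (9) give $\|Y'\|_{L^2(0,R)}\lesssim\eta$. Hence $\|Y\|\lesssim\eta$ by (5).

In threshold blocks they give $\|Y'\|_{L^2(0,2)}\lesssim\eta$. Apply Duhamel's formula from a point of $[1,2]$ where $|v|+|v'|\lesssim\eta$. By (9), $|v|\lesssim\eta r^{1/4}$ for $r\ge1$. Then (7) and (9) give $\|u\|\lesssim\eta$.

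In all cases $\|Y\|\lesssim\eta$, which implies $\|Y\|\lesssim\varepsilon$.

**Step 3: $1\le m\le4$.** If the estimate fails, there is a sequence with $\|Y\|=1$, $\varepsilon\to0$ and $\lambda\to\lambda_*\in[0,\infty]$. For $m=1$ we have $\lambda_*\ge2$. Along a subsequence we show $\|Y\|\to0$, a contradiction.

*Case $\lambda_*\notin\{0,2\}$.* If $\lambda_*>2$, then $c\to0$ by (4). If $0<\lambda_*<2$, the limit is a regular solution with $d=0$. It vanishes by (4) and Proposition 5, so again $c\to0$. Now apply (3), rescaled to $(0,R]$, and (5).

*Case $\lambda_*=0$.* The local limit gives a bounded element of the kernel of $L_m$ with $m\ge2$, so it vanishes. For $r\ge1$ we have $-u''+(2-\lambda)u=O(r^{-3/2})$, hence $u=O(r^{-3/2})$. With (3), this gives $\|u\|\to0$. Dominated convergence in (7) gives $\|v\|\to0$.

*Case $\lambda_*=2$.* By (6), the local limit satisfies the hypotheses of Proposition 5, so it vanishes. Also $v$ is uniformly bounded, whence $\|v\|\to0$. For $m\ge2$, dominated convergence in (7) gives $\|u\|\to0$. For $m=1$, on $[1,R]$ we have
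$$\ddot a+a=O(\delta^2r^2+r^{-2})\,a+O(r^{-1/2}|v|+\varepsilon\delta^2r^2).$$
In $L^1([1,R],dr/r)$ the coefficient is bounded and the source tends to $0$. Gronwall's inequality gives $\sup_{[1,R]}|a|\to0$, and (3) and (5) finish the proof. ∎

### The spectral representation

Suppose $\lambda\in(0,2)\cup(2,\infty)$ is not an eigenvalue. By (4), a regular solution with $d=0$ vanishes. So for each open channel $j$ there is a unique regular solution $e^j$ whose incoming amplitude is the $j$-th unit vector. Put $\mathbf e^j=r^{-1/2}e^j$.

Since $W$ is integrable at infinity, the decaying solutions at $\lambda+i\epsilon$ converge to the solutions with $d=0$. These are transversal to the regular solutions. Thus the Green function has continuous boundary values near $\lambda$, and the spectrum there is absolutely continuous. By Stone's formula and Green's identity, a function $\mathfrak m(L_m)$ supported in such energies has kernel
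$$\frac1{4\pi}\int\mathfrak m(\lambda)\sum_{j\text{ open}}\mathbf e^j(r,\lambda)\,\mathbf e^j(s,\lambda)^*\,d\lambda .\tag{10}$$

Call a family $\mathbf e$ on a block *standard* if its components have the form
$$\mathbf e_i=\sum_{l=1,2}\sum_\pm e^{\pm ir\operatorname{Re}k_l}A_{il}^\pm,\qquad |\mathcal D^nA^\pm_{il}|\lesssim\langle\delta_lr\rangle^{-1/2}\langle r\rangle^{-|i-l|/2}\quad(n\le2).\tag{11}$$
We claim that all $\mathbf e^j$ are standard, with uniform bounds, except for $m=1$ and $\lambda\to0$.

**In the range of Proposition 7.** We have $(H-\lambda)\mathcal D^ne^j=n\delta^2\mathcal D^{n-1}e^j$. Let $\mathcal C$ map Cauchy data at $R$ to $(c,d)$. Lemma 6 gives $|(\mathcal D^n\mathcal C)\mathcal C^{-1}|\lesssim1$.

Apply Proposition 7 inductively to $\mathcal D^ne^j$ on $(0,R]$, continued beyond $R$ as a homogeneous solution. This yields
$$|\mathcal D^nc|\lesssim1,\qquad |\mathcal D^n\mathbf e^j_i|\lesssim\langle\delta_ir\rangle^{-1/2}\quad(r\le R).$$
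For $r\le R$ we may factor out $e^{ir\operatorname{Re}k_i}$, whose $\mathcal D$-derivatives are $\lesssim1$. For $r>R$, (11) follows from Lemma 6 and $\delta_l/\delta_i\lesssim\langle r\rangle$.

**For $m=1$ on compact subsets of $(0,2)$.** It suffices to show that eigenvalues are isolated and that $e^2$ extends across them as a $C^2$ function of $\lambda$.

Let $\mathbf Y$ be the real regular basis and $J$ the real decaying solution of Lemma 6. Let $w(\lambda)\in\mathbb R^2$ be the vector of Wronskians of $\mathbf Y$ with $J$; it is $C^3$. The solution $\mathbf Y\xi$ has $d_1=0$ exactly when $\xi\cdot w=0$.

At an eigenvalue $\lambda_*$ we have $J=\mathbf Y\xi_*$ and $w=0$. Green's identity gives $|\xi_*\cdot w'(\lambda_*)|=\int|J|^2\ne0$. So $\lambda_*$ is isolated, and $\xi(\lambda)=w(\lambda)^\perp/(\lambda-\lambda_*)$ is $C^2$ and not parallel to $\xi_*$ at $\lambda_*$.

The solution $\mathbf Y\xi$ has $d_1=0$. It has $d_2\ne0$ at $\lambda_*$, since otherwise (4) would make it a multiple of $J$. Thus $e^2=\mathbf Y\xi/d_2$ is the required extension.

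**For $m=0$.** We use [PP, Lemmas 2.1, 2.2, 3.2, 3.3 and Propositions 2.3, 3.4]. They state the following for the regular solution $\Phi_j$ of the $j$-th scalar operator, with $k=k_j$:

- $\Phi_j=O(r^{3/2}\langle r\rangle^{-1})$ for $kr\lesssim1$;
- $\Phi_j=2\operatorname{Re}(a_jk^{-1/2}e^{ikr}\sigma_j)$ for $kr\gtrsim1$, with $\sigma_j=O(1)$ and $|a_j|\approx\langle k\rangle^{-1}$;
- the upper bounds persist under $k\partial_k$;
- the continuous spectral measure is $(4\pi|a_j|^2)^{-1}d\lambda$.

So (10) and (11) hold, with $e^j$ equal to $\Phi_j/\bar a_j$ in component $j$.

## 5. The translation resonance

Let $m=1$, and consider low blocks. Write $k=k_2$, $\ell=|\log\delta|$ and $\mathbf e=\mathbf e^2$. The translation modes have profile $T=(U',-U/r)$, and $L_1T=0$.

**Resonance lemma.** For small $\delta$ there are no eigenvalues in the block, and $\mathbf e=\gamma(\lambda)T+\tilde{\mathbf e}$, where for $n\le2$
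$$|\mathcal D^n\gamma|\lesssim\frac1{\delta\ell},\qquad |\mathcal D^nc|\lesssim1,\qquad |\mathcal D^n\tilde{\mathbf e}|\lesssim\delta\langle r\rangle\quad(r\le R).\tag{12}$$
Moreover, $k\log(1/k)\,|\gamma|\to\sqrt{2\pi}$ as $k\to0$.

*Proof.* Put $\mathcal T=\sqrt r\,T$ and $\varpi=r^{1/2}\big((\delta\ell\langle r\rangle)^{-1}+\delta\langle r\rangle\big)$. Let $Y$ be regular, with
$$(H-\lambda)Y=F,\qquad |F|\le\varepsilon\delta^2\varpi\mathbf 1_{r\le R},\qquad|d|\le\varepsilon .$$
Write $Y=\gamma\mathcal T+\tilde Y$, normalized by $\tilde v(1)=0$. We claim that for small $\delta$
$$\mathcal M:=\delta\ell|\gamma|+\sup_r\frac{|\tilde Y|}{\delta r^{1/2}\langle r\rangle}\lesssim\varepsilon .$$
This excludes eigenvalues, and it gives (12) by the induction of Section 4.

As before, reduce to $d=0$. If the claim fails, there is a sequence with $\mathcal M=1$ and $\delta,\varepsilon\to0$. Since $|Y|\lesssim\varpi$ and $\delta^2\int_0^R\varpi^2\lesssim1$, (4) gives $c_2\to0$. The equation $-\tilde u''+2\tilde u=\lambda u+F_1-(W\tilde Y)_1$ gives
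$$|\tilde u|+|\tilde u'|\lesssim\delta r^{-1/2}\langle\delta r\rangle^2,\qquad r\ge1.\tag{13}$$
In particular, $c_1\to0$.

On compact subsets of $(0,\infty)$, the function $\mathsf v(\rho)=k^{1/2}v(\rho/k)$ is bounded and satisfies
$$-\mathsf v''+\tfrac3{4}\rho^{-2}\mathsf v-\mathsf v=o(1).$$
Its Cauchy data at $kR$ tend to $0$. So $\mathsf v\to0$ locally in $C^1$.

Now use the identity
$$w(r):=\mathcal T\cdot Y'-\mathcal T'\cdot Y=-\lambda\gamma\int_0^r|\mathcal T|^2-\int_0^r\mathcal T\cdot(\lambda\tilde Y+F).\tag{14}$$
The last integral is $o(\delta)$ uniformly for $r\le R$, by dominated convergence after rescaling. Also $w(R)=o(\delta)$ and $\int_0^R|\mathcal T|^2=\ell+O(1)$. Hence $\delta\ell\gamma\to0$, and $w=o(\delta)$ uniformly on $(0,R]$.

By (13), $w=\mathcal T_2^2(\tilde v/\mathcal T_2)'+O(\delta r^{-3})$ on $[1,R]$. Integrating from $1$ gives
$$|\tilde v|\le o(\delta)\,r^{3/2}+C\delta r^{-1/2}.\tag{15}$$
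The local limit of $r^{-1/2}\tilde Y/\delta$ is therefore a bounded element of the kernel of $L_1$, hence a multiple of $T$. It vanishes because $\tilde v(1)=0$.

Now (3), (13) and (15) control $r\le R$, while $c\to0$ and $\delta\gamma\to0$ control $r\ge R$. So $\mathcal M\to0$, a contradiction. This proves the claim.

Finally, take $Y=e^2$ and let $k\to0$. Every subsequential limit of $\mathsf v$ solves the Bessel equation above and is $O(\rho^{3/2})$. By Lemma 6 it equals $\zeta\sqrt{2\pi\rho}\,J_1(\rho)$ with $|\zeta|=1$. Evaluate (14) at $r=1/k$ and divide by $k$:
$$-\zeta\sqrt{2\pi}\,J_0(1)=-k\gamma\log(1/k)+\zeta\sqrt{2\pi}\int_0^1J_1+o(1).$$
Since $\int_0^1J_1=1-J_0(1)$, the last assertion follows. ∎

## 6. Proofs of the theorems

### Proof of Theorem 3

Let $m\ge1$. Lemma 6 excludes eigenvalues above $2$, and $0$ is not an eigenvalue. Proposition 5 excludes $(0,2]$ for $m\ge2$, and the point $2$ for $m=1$.

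The eigenvalues of $L_1$ are isolated in $(0,2)$. They stay away from $2$ by Proposition 7, and away from $0$ by the resonance lemma. So there are finitely many.

Outside a countable set, the spectrum of every $L_m$ is absolutely continuous by Section 4. Hence there is no singular continuous spectrum, and (10) represents $\mathfrak m(L_m)P_c$. ∎

### Proof of Theorem 2

By complex conjugation it suffices to treat the sign $+$. Insert (11) and a partition of unity subordinate to the blocks into (10). Fix the channels $l,l'$ and the signs in the two factors, and take out the factor $\langle r\rangle^{-|i-l|/2}\langle s\rangle^{-|j-l'|/2}$.

Let $\rho_1,\rho_2$ be the sums of those radii among $r,s$ that are assigned to channel 1, respectively channel 2. On each block we must estimate
$$I_\delta=\int e^{i(\tau k_2+\sigma\operatorname{Re}k_1)}A\,d\lambda,\qquad \tau=t\pm(l-1)r\pm(l'-1)s,\qquad|\sigma|\le\rho_1,$$
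where
$$|\mathcal D^nA|\lesssim k_2^{-1}\langle\delta\rangle^{-2\vartheta}\langle\delta\rho_1\rangle^{-1/2}\langle k_2\rho_2\rangle^{-1/2}.$$
Note that $t\le|\tau|+\rho_2$.

In low blocks, two integrations by parts give
$$\sum_\delta|I_\delta|\lesssim\sum_{\delta\le1}\delta\langle\delta\tau\rangle^{-2}\langle\delta\rho_2\rangle^{-1/2}\lesssim t^{-1/2}\langle\tau\rangle^{-1/2}.\tag{16}$$
This does not use the decay in $\rho_1$.

In the other blocks, use the variable $|k_1|/\delta$. The first derivative of $k_2$ in this variable has size $\delta^2/\langle\delta\rangle$. For $\lambda>2$, the second has size $\delta^2/\langle\delta\rangle^3$. Call a block *stationary* if $\lambda>2$, $|\tau|\ge1$ and $|\sigma|\approx|\tau|\delta/\langle\delta\rangle$.

In a nonstationary block, the trivial bound or two integrations by parts give
$$|I_\delta|\lesssim\langle\delta\rangle^{-1-2\vartheta}\langle\rho_2\rangle^{-1/2}\,\delta^2\big\langle\tau\min(\delta^2,1)\big\rangle^{-2}.$$
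In a stationary block, van der Corput's lemma and the factor $\langle\delta\sigma\rangle^{-1/2}$ give
$$|I_\delta|\lesssim\langle\delta\rangle^{1-2\vartheta}\langle\rho_2\rangle^{-1/2}\langle\tau\rangle^{-1}.$$
Only boundedly many threshold blocks are stationary. The sum is therefore $\lesssim\langle\rho_2\rangle^{-1/2}\langle\tau\rangle^{-1}\lesssim t^{-1/2}\langle\tau\rangle^{-1/2}$.

The theorem now follows from
$$\langle t\pm(i-1)r\pm(j-1)s\rangle\le C\langle\tau\rangle\langle r\rangle^{|i-l|}\langle s\rangle^{|j-l'|}.\qquad ∎$$

### Proof of Theorem 1

The operator $\Omega$ commutes with $L$ and acts as $\partial_\theta$ on $(\alpha,\beta)$. So the mode-$m$ coefficients of $(1+L)^2f$ and $(1+L)g$ have norm at most $C\langle m\rangle^{-N}\|(f,g)\|_\sigma$ in $L^1(\langle s\rangle^\sigma s\,ds)$.

Apply Theorem 2 with constant multiples of $(1+\lambda)^{-2}$ and $\lambda^{-1/2}(1+\lambda)^{-1}$. The kernels are $\lesssim t^{-1/2}$, and also
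$$|K_{ij}|\lesssim t^{-1/2}\langle t-(i-1)r\rangle^{-1/2}\langle s\rangle^{1/2}.\tag{17}$$
For large $N$ we can sum over $m$, which proves (c).

The same argument gives the bounds in (a) for every contribution except the low-energy part of $m=1$. That part is given by (10) with
$$\mathfrak m=\chi(\lambda)\cos tk\quad\text{or}\quad\mathfrak m=\chi(\lambda)k^{-1}\sin tk,$$
where $\chi$ is a smooth cutoff to a small neighborhood of $0$.

By (12) and Lemma 6, the family $\mathbf e^0=\mathbf e-\gamma T\mathbf 1_{r\le R}$ is standard. Moreover $\tilde{\mathbf e}(s)=A^0+\sum_\pm e^{\pm iks}A^\pm$, with
$$|\mathcal D^nA^0|\lesssim\min(1,\delta\langle s\rangle),\qquad|\mathcal D^nA^\pm|\lesssim(\delta s)^{-1/2}\mathbf 1_{s\ge R}.$$
Decompose
$$\mathbf e(r)\mathbf e(s)^*=\mathbf e^0(r)\tilde{\mathbf e}(s)^*+\gamma\mathbf 1_{r\le R}T(r)\tilde{\mathbf e}(s)^*+\bar\gamma\,\mathbf e(r)T(s)^* .$$

By (16), the first term contributes a kernel satisfying (17). Integration by parts bounds the contribution of the second by a constant times
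$$\frac1{\langle r\rangle}\Big(\sum_\delta\delta\langle s\rangle\langle\delta t\rangle^{-2}+\sum_{\delta s\ge1}(\delta s)^{-1/2}\langle\delta(t-s)\rangle^{-1}\Big)\lesssim\frac{\langle s\rangle}{t\langle r\rangle}.$$
Both contributions obey the bounds in (a).

The third term sees the data $(a,b)$ only through $\int T\cdot(a,b)\,s\,ds$. For the two copies of $m=1$, these integrals are the components of $\Pi f/\pi$ or $\Pi g/\pi$. This proves (a).

In general, these integrals multiply
$$\frac{T(r)}{2\pi}\int\mathfrak m|\gamma|^2k\,dk+\frac1{2\pi}\int\mathfrak m\,\bar\gamma\,\tilde{\mathbf e}(r)\,k\,dk .$$
Uniformly in $r$, the second integral is $O(\log t)$ for the sine propagator. For the cosine propagator it is $O(t^{-1/2})$, by (16).

In the first integral, $|\gamma|^2/2\pi=(1+o(1))(k\log k)^{-2}$. The range $k<1/t$ contributes $(1+o(1))\,t/\log t$ for the sine, and $(1+o(1))/\log t$ for the cosine.

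The range $k>1/t$ contributes $O(t/\log^2t)$ for the sine, by direct estimation. For the cosine it contributes $O(1/\log^2t)$, by one integration by parts and (12). This proves (b). ∎

**Remark 8.** In [PP, Theorem 1.1] the factor $\langle t-r\rangle^{-1/2}$ is stated for unweighted data. The proof there assumes $r\ge s$, and a weight is in fact needed even for $m=0$.

Indeed, the unit-frequency massless kernel $K$ is symmetric in $r,s$. The unweighted bound would thus give $|K(t,r,1)|\le C/t$ for all $r$. But (11) also gives $|K(t,r,1)|\le C\langle r\rangle^{-1/2}\langle t-r\rangle^{-2}$. Together these would force the conserved, nonzero $L^2(r\,dr)$ norm of $K(t,\cdot,1)$ to tend to $0$.
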